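\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\aA}{\mathcal A}
\newcommand{\oO}{\mathcal O}
\newcommand{\ints}{\mathbb Z}
\newcommand{\ps}{\mathsf p}
\newcommand{\len}{\operatorname{len}}

\title[Spin blocks, partitions and Catalan arrangements]{Morita equivalence classes of spin blocks and regions in a Catalan arrangement of type $BC_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p=2\ell+1\geq5$ be a prime. We classify the spin $p$-blocks of weight $w\geq7$ of the double covers of the symmetric and alternating groups up to Morita equivalence over a $p$-adic ring. The bar core of a block lies in a dominant region of a Catalan arrangement of type $BC_\ell$, and the row sums of the Shi tableau of that region form a partition. This partition, the weight and one parity are a complete set of invariants. As a result, the known Scopes--Kessar and crossover equivalences account for all Morita equivalent pairs, and there are exactly $2\binom{\lfloor pw/2\rfloor}{\ell}$ classes of weight $w$. The region is recovered from the decomposition matrix in two steps, with bar quotients in between.
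\end{abstract}

\maketitle

\section{Introduction}

Scopes proved that the $p$-blocks of symmetric groups of a given weight fall into finitely many Morita equivalence classes \cite{Sco}. Richards described her families by arrays of integers \cite{Ric}, which are in effect the Shi tableaux of the dominant regions in an extended Catalan arrangement of type $A$. Whether different families can be Morita equivalent was investigated by Sambale \cite{Sam} and, in weight two, by Danz and Erdmann \cite{DE}.

For odd $p$, the double covers $\tilde S_n$ and $\tilde A_n$ have further blocks, the \emph{spin blocks}. Each has a \emph{bar core} $\kappa$ and a \emph{weight} $w$, with $n=|\kappa|+pw$. Kessar showed that spin blocks of a given weight form finitely many Morita classes \cite{Kes}. Kessar and Schaps found equivalences that cross over between the two families of groups \cite{KS}, and Leabovich and Schaps established the equivalences between the two ends of every maximal string of blocks \cite{LS}. Derived equivalences are constructed in \cite{BK,ELV}, and the Brauer trees in weight one are known \cite{Mul}. Scopes equivalence is described by hyperplane arrangements in \cite{Web,LQ}. These results bound the number of Morita classes from above. We know of no converse for spin blocks in general weight.

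We prove the converse for $p\geq5$ and $w\geq7$. Throughout, $p=2\ell+1\geq5$ is prime, and $\oO$ is a complete discrete valuation ring of characteristic zero which contains $\sqrt p$ and has an algebraically closed residue field of characteristic $p$. For $w\geq2$ let $\aA^w_\ell$ be the arrangement in $\mathbb R^\ell$ with hyperplanes
\begin{equation}\label{arr}
\begin{aligned}
z_i\pm z_j&=k &&(i<j,\ |k|\leq w-1),\\
\pm z_i&=k-\tfrac12 &&(1\leq k\leq w),\\
z_i&=k &&(|k|\leq\lfloor w/2\rfloor-1),
\end{aligned}
\end{equation}
where $k\in\ints$. A region is \emph{dominant} if $z_1>\dots>z_\ell>0$ on it. In Section \ref{prelim} we attach to a spin block $B$ of weight $w$ a dominant region $R(B)$, and a \emph{type}, $\mathsf M$ or $\mathsf Q$. For a dominant region $R$ we let $\varphi(R)$ be the sequence of row sums of its Shi tableau (Definition \ref{shi}). Our main result is the following.

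\begin{theorem}\label{main}
Let $B$ and $B'$ be spin blocks of double covers of symmetric or alternating groups, and let $B$ have weight $w\geq7$. The following are equivalent.
\begin{enumerate}
\item[(a)] $B$ and $B'$ are Morita equivalent over $\oO$.
\item[(b)] $B$ and $B'$ have the same decomposition matrix, up to the order of rows and columns.
\item[(c)] $B$ and $B'$ have the same weight and type, and $\varphi(R(B))=\varphi(R(B'))$.
\end{enumerate}
\end{theorem}

The theorem does not cover $p=3$, the weights $2\leq w\leq6$, or equivalences defined only over the residue field.

Theorem \ref{rows} below adapts two ideas of Fishel, Kallipoliti and Tzanaki \cite{FKT}. The first, which they trace back to Stanley \cite{Sta} and Richards \cite{Ric}, is that a Shi tableau can be rebuilt from its row sums. The second is that the largest possible row sums mark the simple separating walls of the region. In \cite{FKT} such a wall corresponds to a negative simple root in a cluster. Here it corresponds to a projective character involving only $w+1$ partitions. Theorem \ref{main} is obtained by combining the next two statements.

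\begin{theorem}\label{rows}
The map $\varphi$ is an injection from the dominant regions of $\aA^w_\ell$ to partitions with at most $\ell$ parts. The $i$-th part of $\varphi(R)$ is at most $2(\ell-i)(w-1)+w+\lfloor w/2\rfloor-1$, with equality if and only if $z_i>\max(z_{i+1},\frac12)+w-1$ on $R$, where $z_{\ell+1}=0$.
\end{theorem}

\begin{theorem}\label{recover}
Two spin blocks of weight $w\geq7$ with the same decomposition matrix have the same type and the same dominant region.
\end{theorem}

The proof of Theorem \ref{recover} uses no knowledge of individual decomposition numbers. It rests on the signs in the standard isometry given by bar quotients, of the kind used for perfect isometries in \cite{BG}. Comparing blocks through the restrictions of their characters to $p$-regular classes is also the approach of \cite{Sam}.

Section \ref{prelim} collects the background. In Section \ref{tableaux} we prove Theorem \ref{rows} and relate the regions to the known equivalences. In Section \ref{rigid} we show that a decomposition matrix determines the bar quotients of its rows up to the obvious symmetries. Theorem \ref{recover} is proved in Section \ref{regions}. Section \ref{concl} contains the proof of Theorem \ref{main} and the count of the classes.

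\section{Preliminaries}\label{prelim}

\subsection{Spin characters and blocks}\label{chars}
We refer to \cite{HH,Ols} for this subsection and the next. Let $G$ be $\tilde S_n$ or $\tilde A_n$. A strict partition $\lambda$ of $n$, with $\len\lambda$ parts, labels either one irreducible spin character $\chi^\lambda$ of $G$ or a pair $\chi^\lambda_\pm$. A pair occurs for $\tilde S_n$ when $n-\len\lambda$ is odd, and for $\tilde A_n$ when it is even. The members of a pair agree outside the classes of cycle type $\lambda$. Let $\sigma$ denote tensoring with the sign character for $\tilde S_n$, and conjugation by an odd element for $\tilde A_n$. It exchanges the members of each pair and fixes the other spin characters.

The strict partitions with bar core $\kappa$ and weight $w\geq1$ label one block of $\tilde S_n$ and one block of $\tilde A_n$. The order of their defect groups is the $p$-part of $(pw)!$ \cite{Hum,Cab,Kes}. The partitions in the block that have no part divisible by $p$ all have the same length modulo $2$. We say that the block has \emph{type} $\mathsf Q$ if they label pairs, and \emph{type} $\mathsf M$ otherwise. The two blocks with a given core and weight have opposite types.

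\subsection{Bar cores, alcoves and quotients}
The \emph{abacus} of $\lambda$ has a bead at each part of $\lambda$, and a bead at $-b$ for each positive integer $b$ that is not a part. Its \emph{runners} are the residue classes modulo $p$. For a core $\kappa$, each nonzero runner carries beads exactly up to some position $x$, and we attach to it the number $x/p+\frac12$. Opposite runners receive opposite numbers. Label the nonzero runners by $\pm1,\dots,\pm\ell$, with opposite runners labeled oppositely, and write $x_v$ and $z_v=-z_{-v}$ for the data of runner $v$. For runner $0$ put $x_0=0$ and $z_0=\frac12$.

The group $W$ of signed permutations changes the labeling, and exactly one labeling makes $z=(z_1,\dots,z_\ell)$ dominant. The points so obtained form the dominant part of the orbit of $\frac1p(\ell-\frac12,\dots,\frac12)$ under $W\ltimes\ints^\ell$. So there is exactly one core in each dominant \emph{alcove}, that is, in each dominant region of the hyperplanes $z_i\pm z_j\in\ints$ and $2z_i\in\ints$. We define $R(B)$ to be the region of $\aA^w_\ell$ containing the core of $B$.

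A strict partition with core $\kappa$ is determined by its \emph{quotient} $(\alpha;\nu^1,\dots,\nu^\ell)$, whose total size is the weight. Here $p\alpha$ consists of the parts divisible by $p$, and the beads on runner $i$ lie at $x_i+p(\nu^i_k-k+1)$ for $k\geq1$. We have $\len\lambda\equiv\len\kappa+\len\alpha\pmod2$. Exchanging the labels $i$ and $-i$ conjugates $\nu^i$. We use the same letter for a partition and its quotient.

The \emph{center} of a box of content $c$ in $\nu^i$ is $z_i+c$, and the center of the $c$-th box in a row of $\alpha$ is $c-\frac12$. Adding a box with center $b$ moves a bead from $p(b-\frac12)$ to $p(b+\frac12)$, together with the mirror move. We order quotients by addition of boxes, keeping $\alpha$ strict.

\subsection{Symmetric functions}\label{symm}
Let $\Lambda$ be the ring of symmetric functions over $\mathbb R$, with power sums $\ps_r$, and let $\Gamma=\mathbb R[\ps_1,\ps_3,\dots]$. The ring $\Gamma$ has the orthonormal basis $q_\lambda=2^{-\len\lambda/2}Q_\lambda=2^{\len\lambda/2}P_\lambda$. The ring $M=\Gamma\otimes\Lambda^{\otimes\ell}$, in alphabets $X_0,\dots,X_\ell$, has the orthonormal basis
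\[b_{(\alpha;\nu)}=q_\alpha[X_0]\,s_\nu,\qquad s_\nu=s_{\nu^1}[X_1]\cdots s_{\nu^\ell}[X_\ell].\]
The \emph{constituents} of a vector are the quotients occurring in its expansion.

Let $K$ be the ideal of $M$ generated by $\Pi_r=\ps_r[X_0]+\dots+\ps_r[X_\ell]$ for odd $r$, and let $L=K^\perp$. Then $L$ is the polynomial ring in the elements
\[\ps_r[Y_i]=\ps_r[X_i]-2\ps_r[X_0]\quad(r\text{ odd}),\qquad \ps_r[Y_i]=\ps_r[X_i]\quad(r\text{ even}),\]
for $1\leq i\leq\ell$. Put $Y_0=0$ and $\ps_r[Y_{-i}]=(-1)^{r-1}\ps_r[Y_i]$. Then
\begin{equation}\label{mirror}
h_w[Y_m-Y_v]=(-1)^w\,h_w[Y_{-v}-Y_{-m}].
\end{equation}
A subscript, as in $M_w$ or $L_w$, denotes a homogeneous component.

Neutral fermions $\phi_a$, $a\in\ints$, act on $\Gamma$ with
\[\phi_a\phi_b+\phi_b\phi_a=(-1)^a\delta_{a+b,0},\qquad q_\lambda=\phi_{\lambda_1}\phi_{\lambda_2}\cdots1,\qquad[\ps_r,\phi_a]=\phi_{a+r}.\]
Write $\phi^*_a=(-1)^a\phi_{-a}$. Sorting the $\phi_a$ by runners gives one neutral fermion and $\ell$ pairs of charged fermions, with common vacuum $q_\kappa$. We use the following standard consequences of the boson--fermion correspondence; see \cite{JM,NY}.

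\begin{enumerate}
\item[(F1)] There are signs $\varepsilon_z(\lambda)$, with $\varepsilon_z(\varnothing)=1$, such that $b_\lambda\mapsto\varepsilon_z(\lambda)q_\lambda$ turns multiplication by $\Pi_r$ into multiplication by $\ps_{rp}$. We use this isometry to identify $M$ with the span of the $q_\lambda$ with core $\kappa$. A change of labeling acts on $M$ by permuting $X_1,\dots,X_\ell$ and conjugating some of the $\nu^i$.

\item[(F2)] Let $t\neq0$ and $v\neq\pm t$ be runners. Let $\kappa^{v\to t}$ be the core obtained by raising $z_t$ by $1$ and, if $v\neq0$, lowering $z_v$ by $1$. The operators $T_d=\sum_{a\equiv x_t}\phi_{a+d}\phi_a^*$, for $d\equiv x_v-x_t\pmod p$, are the coefficients of a vertex operator. For $1\leq k\leq w$, one of them maps $L_{w-k}$ for the core $\kappa^{v\to t}$ to $L_w$ for the core $\kappa$. Up to a nonzero scalar it is
\[f\longmapsto h_k[Y_v-Y_t]\,f+\sum_{r\geq1}h_{k+r}[Y_v-Y_t]\,f_r,\qquad\text{with }f_r\in L_{w-k-r}.\]

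\item[(F3)] Split multiplication by $\ps_1$ into the operators $F_0,\dots,F_\ell$ that add a node of a given residue, and let $E_0,\dots,E_\ell$ be their adjoints. These generate an action of the affine Lie algebra $A^{(2)}_{2\ell}$, in which $T_d$ is a root vector of principal degree $d$. Hence $T_d$ is a polynomial in the $F_\rho$ if $d>0$, and in the $E_\rho$ if $d<0$. Also $T_{-1}$ is a multiple of one $E_\rho$.
\end{enumerate}

\subsection{Projective characters}
Put $[\lambda]=\chi^\lambda$ or $[\lambda]=(\chi^\lambda_++\chi^\lambda_-)/\sqrt2$, as appropriate. Schur's character formula shows that, under $[\lambda]\mapsto q_\lambda$, the $\sigma$-invariant class functions of a block that vanish on $p$-singular classes correspond to $L_w$.

We call the images of the characters $\Phi+\Phi^\sigma$, with $\Phi$ indecomposable projective, the \emph{indecomposable vectors} of the block. They form a basis of $L_w$ and have nonnegative coordinates in the $q_\lambda$. Up to positive scalars they are the same for $\tilde S_n$ and $\tilde A_n$. A nonnegative combination of them is called \emph{projective}; in particular $q_\kappa$ is projective. The operators $F_\rho$ and $E_\rho$ are positive multiples of block components of induction and restriction, so they preserve projectivity.

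\section{Shi tableaux}\label{tableaux}

\begin{definition}\label{shi}
The \emph{Shi tableau} of a dominant region $R$ has $\ell$ rows. For $z\in R$, row $i$ consists of the numbers $\min(w-1,\lfloor z_i\pm z_j\rfloor)$ for $j>i$, and the two numbers $\min(w,\lfloor z_i+\frac12\rfloor)$ and $\min(\lfloor w/2\rfloor-1,\lfloor z_i\rfloor)$. The sum of row $i$ is the $i$-th part of $\varphi(R)$.
\end{definition}

For instance, take $p=5$, $w=7$ and $\kappa=(11,6,3,1)$. Then $z=(2.7,\,1.1)$, the rows are $(3,1,3,2)$ and $(1,1)$, and the partition is $(9,2)$.

\begin{proof}[Proof of Theorem \ref{rows}]
Each entry of row $i+1$ is at most the corresponding entry of row $i$, so $\varphi(R)$ is a partition. The bound and its equality case follow from the definition.

The tableau determines the region, so it remains to rebuild it from its row sums. We work upwards from the last row. Let $z,z'$ be points of dominant regions whose tableaux agree below row $i$ and have the same $i$-th row sum. That sum counts the functions $c$ with $c(z)<z_i$ in the list
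\[k\pm z_j\ \ (j>i,\ 1\leq k\leq w-1),\qquad k-\tfrac12\ \ (1\leq k\leq w),\qquad k\ \ (1\leq k\leq\lfloor w/2\rfloor-1).\]
If the $i$-th rows differ, the list contains $c$ and $\tilde c$ with
\[c(z)<z_i<\tilde c(z),\qquad \tilde c(z')<z'_i<c(z').\]
Thus the hyperplane $c=\tilde c$ separates $z$ from $z'$. It involves only coordinates $z_j$ with $j>i$, so we reach a contradiction if it belongs to $\aA^w_\ell$.

By inspection it does, except possibly when it has the form $k-z_j=k'$ with $k'$ an integer constant from the list. In that case one of the two points, say $z$, satisfies $k-z_j<z_i<k'$. Then $0<k-k'<z_j<z_i<k'$, so this hyperplane also belongs to $\aA^w_\ell$.
\end{proof}

We now quote the known equivalences. Suppose that the alcoves of two cores $\kappa$ and $\tilde\kappa$ share a wall, with $\kappa$ on the side of the origin. Then $\tilde\kappa$ arises from $\kappa$ by adding nodes of a single residue $\rho$. Suppose also that no strict partition with core $\kappa$ and weight $w$ has a removable node of residue $\rho$, so that the blocks are the ends of a maximal string. Then each of the two blocks of weight $w$ with core $\kappa$ is source algebra equivalent, and hence Morita equivalent over $\oO$, to one of the two with core $\tilde\kappa$ \cite{Kes,KS,LS}.

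\begin{proposition}\label{scopes}
If a core $\tilde\kappa$ lies in $R(B)$, then $B$ is Morita equivalent to a block of the same weight with core $\tilde\kappa$.
\end{proposition}

\begin{proof}
Regions are convex, so it suffices to treat two alcoves whose common wall is not in $\aA^w_\ell$. Let $\kappa$ be the core on the side of the origin. Raising a coordinate $z_v$ by $1$ increases the size of a core by $p(z_v+\frac12)$. Removing a $\rho$-node from a partition with core $\kappa$ therefore has the following effect.
\[
\begin{array}{l|l|l|l}
\text{wall}&\text{position of }\kappa&\text{change of core}&\text{drop in weight}\\\hline
z_i-z_v=k&z_i-z_v=k-\frac1p&z_i+1,\ z_v-1&k+1\\
z_i=k-\frac12&z_i=k-\frac12-\frac1p&z_i+1&k\\
z_i=k&z_i=k-\frac1{2p}&z_i+2&2k+2
\end{array}
\]
Here $v=\pm j$ with $j>i$. For a wall outside \eqref{arr} the drop exceeds $w$, so there is no such node, and the quoted result applies.
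\end{proof}

\section{From decomposition matrices to bar quotients}\label{rigid}

In this section $w\geq4$. The quotient $M/K$ is isomorphic to $\Lambda^{\otimes\ell}$, and
\begin{equation}\label{image}
b_{(\alpha;\mu)}\equiv(-1)^{|\alpha|}\,2^{\len\alpha/2}\,P_\alpha[X_1+\dots+X_\ell]\;s_\mu\pmod K.
\end{equation}

\begin{lemma}\label{two}
\emph{(a)} Distinct quotients $\lambda$ give non-proportional images of $b_\lambda$ in $M/K$.

\emph{(b)} Every nonzero $f\in L_w$ has at least three constituents.
\end{lemma}

\begin{proof}
(a) Every irreducible factor of $P_\alpha[X_1+\dots+X_\ell]$ is a polynomial in the elements $\ps_r[X_1+\dots+X_\ell]$. Since $\ell\geq2$, it involves more than one alphabet. Every irreducible factor of $s_\mu$ involves a single alphabet. The claim follows from \eqref{image} and unique factorization.

(b) The product $\Pi_1b_\mu$ is a positive combination of the upper covers of $\mu$, and it is orthogonal to $f$. So each lower cover of a constituent is covered by a second constituent. Two quotients have at most one common lower cover. If $f$ had at most two constituents, it would thus have exactly two, each with a single lower cover, and that cover would be the same for both.

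A quotient with a single lower cover is a rectangle on one nonzero runner, or a partition with consecutive parts on runner $0$. In size at least $4$, such a quotient is determined by its lower cover. This is a contradiction.
\end{proof}

\begin{lemma}\label{bij}
Let $B$ and $B'$ have weight $w$ and the same decomposition matrix. Then they have the same type. Moreover, there is a signed permutation $g$ of the basis $(b_\lambda)$ of $M_w$ which preserves $L_w$ and the parity of $\len\alpha$. It maps the vectors $q_\lambda$ and the indecomposable vectors of $B$ to those of $B'$.
\end{lemma}

\begin{proof}
We show that the decomposition matrix determines the pairs $\chi^\lambda_\pm$. The members of a pair differ only on cycle type $\lambda$, which is $p$-regular exactly when $\alpha=\varnothing$.

If $\alpha\neq\varnothing$, the pair gives two equal rows. By Lemma \ref{two}(a), there are no other equal rows.

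If $\alpha=\varnothing$, then $\chi^\lambda_+-\chi^\lambda_-$ lies in the span of the columns. Conversely, let $f\neq0$ lie in that span and involve at most two characters. Lemma \ref{two}(b) gives $f+f^\sigma=0$. So $f$ is a multiple of some $\chi^\lambda_+-\chi^\lambda_-$, and necessarily $\alpha=\varnothing$.

Thus the matrix determines both $\sigma$ and the type. The given bijection of characters commutes with $\sigma$, and so induces a bijection of the vectors $[\lambda]$. In a block of known type, the parity of $\len\alpha$ is decided by whether $\lambda$ labels a pair. Now apply (F1) to both blocks.
\end{proof}

\begin{proposition}\label{standard}
Let $g$ be a signed permutation of the basis of $M_w$ that preserves $L_w$ and the parity of $\len\alpha$. Then $g$ or $-g$ is induced by an element of $W$.
\end{proposition}

\begin{proof}
\emph{Step 1: $g$ preserves the set of quotients with $\alpha=\varnothing$.}
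Let $L'$ be the space of all $f\in L_w$ whose constituents have even $\len\alpha$. It is stable under $g$.

Write $f\in L'$ as $F[Y_1,\dots,Y_\ell]$. Specializing $X_0$ to one variable $y$ kills every $q_\alpha$ with $\len\alpha\geq2$. So the result is the same as for $X_0=0$. This says that $F$ is invariant under subtracting $2y^r$ from $\ps_r[X_i]$, for all odd $r$ and all $i$ at once. Composing such translations for several variables shows that $f$ does not depend on $X_0$.

Hence $L'$ is the orthogonal complement, in degree $w$ of $\Lambda^{\otimes\ell}$, of the ideal generated by the $\ps_r[X_1+\dots+X_\ell]$ with $r$ odd. This ideal is prime. As $\ell\geq2$, it contains no $s_{\nu^i}[X_i]$, and therefore no $s_\nu$. So the constituents of the elements of $L'$ are exactly the quotients $(\varnothing;\nu)$.

\emph{Step 2: $g$ preserves the set of quotients with $\alpha=(1)$.}
By Step 1, $g$ acts on $(M/K)_w$ as a signed permutation of the basis $(s_\nu)$. We claim that $\alpha=(1)$ exactly when all nonzero coefficients of \eqref{image} in this basis are $\pm\sqrt2$.

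For $\alpha=(1)$ this is Pieri's rule. Conversely, $P_\alpha$ has integer Schur coefficients, so the condition forces $\len\alpha=1$. If $\alpha=(c)$ with $c\geq2$, then $P_c[X_1+\dots+X_\ell]$ has the multihomogeneous component $2P_{c-1}[X_1]P_1[X_2]$. This produces nonzero coefficients in $2\sqrt2\,\ints$, and the claim follows.

Consequently $g$ induces an automorphism of the covering graph between ranks $w-1$ and $w$ in the lattice of $\ell$-tuples of partitions. All upper covers of an element of rank $w-1$ receive the same sign. The graph is connected, so after replacing $g$ by $\pm g$ all signs on the $s_\nu$ are positive.

\emph{Step 3: the automorphism comes from $W$.}
Suppose we have an automorphism of the covering graph between ranks $r$ and $r+1$, with $r\geq2$. Call two elements of rank $r$ adjacent if they have a common upper cover. Viewing elements as sets of boxes, we see that a set of pairwise adjacent elements has a common upper cover or a common lower cover. If it has at least three members, it cannot have both.

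An element of rank $r-1$ has at least $\ell+1\geq3$ upper covers. These sets of upper covers are therefore exactly the maximal cliques with no common upper cover. So the automorphism extends to rank $r-1$, and by induction to all ranks from $1$ to $w$.

After composing with an element of $W$, it fixes ranks $1$ and $2$ pointwise. An element of rank at least $3$ is determined by its lower covers, so it fixes every rank. Now $g$ is the identity on $(M/K)_w$, and Lemma \ref{two}(a) shows that it is the identity on $M_w$.
\end{proof}

\section{From bar quotients to dominant regions}\label{regions}

Let $B$ and $B'$ have weight $w\geq7$ and the same decomposition matrix. Let $z$ be the dominant point of $B$. By Lemma \ref{bij} and Proposition \ref{standard}, we can label the runners of $B'$ so that $g=\pm1$. Let $z'$ be the resulting point, which need not be dominant. Then:
\begin{enumerate}
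\item[(S)] the product $\varepsilon_z(\lambda)\varepsilon_{z'}(\lambda)$ is the same for all quotients $\lambda$ of size $w$;
\item[(P)] the blocks have the same indecomposable vectors in $L_w$, up to sign.
\end{enumerate}
We use (S) to locate the coordinates that are close to each other, and (P) to handle the simple separating walls.

\subsection{Signs}
The \emph{corners} of a quotient on runner $i\geq1$ are the centers of the addable and removable boxes of $\nu^i$. Its corners on runner $0$ are the numbers $c+\frac12$, $c\geq0$, such that exactly one of $c$ and $c+1$ lies in $\alpha\cup\{0\}$. We denote a box and its center by the same letter.

\begin{lemma}\label{sign}
If $b$ is an addable box of $\mu$, then $\varepsilon_z(\mu+b)=(-1)^N\varepsilon_z(\mu)$, where $N$ is the number of corners $a$ of $\mu$ on the runners $0,\dots,\ell$ with $|a|>|b|$.
\end{lemma}

\begin{proof}
Changing the label of the runner of $b$ if necessary, assume $b>0$. By (F1), the ratio of the two signs is the sign of $q_{\mu+b}$ in $\ps_pq_\mu$. By Morris's rule \cite{HH}, this is $-1$ to the leg length of the added $p$-bar. The leg length is the number of beads strictly between $p(b-\frac12)$ and $p(b+\frac12)$, where position $0$ counts as a bead.

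Every runner other than that of $b$ has one position in this interval. That position holds a bead exactly when the runner has an odd number of corners greater than $b$. The runner of $b$ itself has an even number of corners greater than $b$. Finally, the corners on runner $-i$ are the negatives of those on runner $i$. Summing over all runners gives $N$ modulo $2$.
\end{proof}

From now on, sums of truth values are taken in $\ints/2$. For a statement about $z$, let $\Delta[\,\cdot\,]$ be $1$ if its truth value changes when $z$ is replaced by $z'$, and $0$ otherwise. Define $\delta$ on quotients of all sizes by $(-1)^{\delta(\lambda)}=\varepsilon_z(\lambda)\varepsilon_{z'}(\lambda)$. Lemma \ref{sign} gives
\begin{equation}\label{step}
\delta(\mu+b)=\delta(\mu)+\sum_{a\text{ a corner of }\mu}\Delta\bigl[\,|a|>|b|\,\bigr].
\end{equation}
Modulo $2$, adding $b$ changes the absolute values of the corners by $|b+1|$ and $|b-1|$. So if $\mu$ and $\mu'$ occupy disjoint sets of runners, then
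\begin{equation}\label{pair}
\delta(\mu\cup\mu')=\delta(\mu)+\delta(\mu')+\sum_{b\in\mu,\ b'\in\mu'}\beta(b,b'),
\end{equation}
where $\beta(b,b')=\Delta[\,|b-b'|<1\,]+\Delta[\,|b+b'|<1\,]$.

Let $n_i$ and $n'_i$ be the integers nearest to $z_i$ and $z'_i$. A part $c$ of $\alpha$ changes the corners by $c\pm\frac12$. Hence, for a box $b'$ of content $c'$ on runner $i$,
\begin{equation}\label{zero}
\sum_{b\in\alpha}\beta(b,b')=\Delta\bigl[\,|n_i+c'|\text{ is a part of }\alpha\,\bigr].
\end{equation}

\begin{lemma}\label{round}
For each $i$, either $n_i=n'_i$, or $|n_i|\geq w$ and $|n_i'|\geq w$.
\end{lemma}

\begin{proof}
Compare $((3);\nu)$ with $((2,1);\nu)$, where $|\nu|=w-3$. By (S), \eqref{pair} and \eqref{zero}, the sum of $\Delta[\,1\leq|n_j+c|\leq3\,]$ over the boxes $z_j+c$ of $\nu$ does not depend on $\nu$.

Put $G(c)=\Delta[\,1\leq|n_i+c|\leq3\,]$. We vary $\nu^i$ and place the remaining boxes in a fixed way on another runner. For $1\leq c<s\leq w-3$, the hooks of size $s$ with largest contents $c$ and $c-1$ give $G(c)=G(c-s)$. The shapes $(3,1)$ and $(2,2)$ give $G(2)=G(0)$. So $G$ is constant on $|c|\leq w-4$.

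It follows that the functions $c\mapsto[\,1\leq|n+c|\leq3\,]$, for $n=n_i$ and $n=n'_i$, jump at the same places in this range. The set of these places is
\[J(n)=\{-n\pm\tfrac12,\ -n\pm\tfrac72\}\cap[-w+\tfrac92,\ w-\tfrac92].\]
It is empty exactly when $|n|\geq w$. Otherwise it determines $n$, as follows.
\begin{itemize}
\item If $|n|\leq w-5$, then $-n\pm\frac12$ are its only two points at distance one.
\item If $n=\pm(w-4)$, it has two points at distance three. Since $w\geq7$, it contains the endpoint $\mp(w-\frac92)$ and not the other endpoint.
\item If $w-3\leq|n|\leq w-1$, it is a single point of absolute value $|n|-\frac72$, with sign opposite to that of $n$. \qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{close}
In each class of parallel hyperplanes of $\aA^w_\ell$, either all hyperplanes separate $z$ from $z'$, or none does.
\end{proposition}

\begin{proof}
We first show that
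\begin{equation}\label{vanish}
\delta(\varnothing;\nu)=0\qquad\text{whenever }|\nu|\leq w.
\end{equation}
By \eqref{step} and Lemma \ref{round}, $\delta((c);\varnothing)=0$ for $c\leq w$. In particular, the constant value of $\delta$ in size $w$ is $0$. Complete $\nu$ by a single row $\alpha=(w-|\nu|)$. Every term \eqref{zero} vanishes. This is clear if $n_i=n_i'$, and otherwise both $|n_i+c'|$ and $|n'_i+c'|$ exceed $w-|\nu|$. Now \eqref{pair} gives \eqref{vanish}.

\emph{The classes $z_i\pm z_j$.} Apply \eqref{pair} and \eqref{vanish} to a row or column on runner $i$ together with a row or column on runner $j$. Taking differences in both lengths gives $\beta(z_i+c,z_j+c')=0$ for $|c|+|c'|\leq w-2$.

Put $A_\pm(s)=\Delta[\,|z_i\pm z_j+s|<1\,]$. We have shown that $A_-(s)=A_+(s')$ whenever $|s|,|s'|\leq w-2$ and $s\equiv s'\pmod2$. So $A_\pm$ is constant on each parity class in this range. It takes at most two nonzero values on a parity class, and hence vanishes on the range.

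The two integers $s$ with $|z_i\pm z_j+s|<1$ meet the range exactly when $|z_i\pm z_j|<w-1$. In that case, those lying in the range determine $\lfloor z_i\pm z_j\rfloor$. This proves the claim for these classes.

\emph{The class $z_i$.} By Lemma \ref{round} we may assume $n_i=n'_i=n$. Changing the label of this runner in both blocks if necessary, we may also assume $n\geq0$. Only the hyperplane $z_i=n$ can separate. Suppose that it does, and that $2n+2\leq w$.

Build a column on runner $i$, one box $b=z_i+1-s$ at a time, for $s=1,\dots,w$. In \eqref{step}, runner $0$ contributes nothing. A runner $j\neq0,i$ contributes $\Delta[b>z_j]+\Delta[b>-z_j]$, which does not depend on $s$ by the previous case. The step $s=1$ and \eqref{vanish} show that these contributions add up to zero.

For $s\geq2$, the other corners on runner $i$ are $z_i+1$ and $z_i+2-s$. They contribute
\[\Delta[\,2z_i>s-2\,]+\Delta[\,2z_i>2s-3\,],\]
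which equals $1$ for $s=2n+2$. This contradicts \eqref{vanish}.
\end{proof}

\subsection{Simple separating walls}
For a dominant point $z$, call $i$ a \emph{cut} if $z_i>\max(z_{i+1},\frac12)+w-1$. By Theorem \ref{rows}, the cuts index the maximal parts of the partition. Put $i^+=i+1$ if $z_{i+1}>\frac12$, and $i^+=0$ otherwise. The hyperplane $z_i-z_{i^+}=w-1$ is the \emph{simple separating wall} of the cut.

\begin{lemma}\label{wall}
Every dominant region contains a core such that, for every cut $i$, the vector $h_w[Y_{i^+}-Y_i]$ is proportional to an indecomposable vector.
\end{lemma}

\begin{proof}
Start from a generic point of the region. For each cut $i$, lower $z_1,\dots,z_i$ together until $z_i-z_{i^+}=w-1+\eta$. This crosses no hyperplane of $\aA^w_\ell$. For small $\eta>0$, all the simple separating walls are walls of the alcove reached. The core in that alcove satisfies $x_i-x_{i^+}=(w-1)p+1$ at every cut.

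Apply (F2) with $t=i$, $v=i^+$ and $k=w$. The relevant operator is $T_{-1}$, and it sends the vector of the core $\kappa^{v\to t}$ to a nonzero multiple of $u=h_w[Y_{i^+}-Y_i]$. By (F3), $u$ is proportional to a projective vector.

It remains to see that any $f\in L_w$ whose constituents are among those of $u$ is a multiple of $u$. If $i^+=0$, then $u$ has a single constituent with $\alpha=\varnothing$, and such constituents determine an element of $L$. If $i^+=i+1$, the constituents correspond to the products $h_c[X_{i+1}]e_{w-c}[X_i]$. Orthogonality to the multiples of $\Pi_1$ then fixes the ratios of consecutive coefficients.
\end{proof}

The next lemma shows that a vector of this shape cannot be indecomposable if it skips a runner.

\begin{lemma}\label{skip}
Let $z$ be dominant and $1\leq a<t\leq\ell$. Let $m\in\{0,\pm1,\dots,\pm\ell\}$ satisfy $z_t>\max(|z_m|,\frac12)+w-1$. Suppose that
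\[u=h_w[Y_a-Y_m],\qquad\text{or that}\qquad u=h_w[Y_m-Y_a]\ \text{ and }\ z_a>z_t+w-1.\]
Then $u$ is not proportional to an indecomposable vector.
\end{lemma}

\begin{proof}
For a partition $\lambda$ in the block, let $U(\lambda)$ be the span of the indecomposable vectors that do not have $\lambda$ as a constituent. For runners $v,v'$ let $I(v,v')$ be the degree $w$ part of the ideal of $L$ generated by the $h_k[Y_v-Y_{v'}]$, $k\geq1$. We use the following criterion.

\smallskip
$(*)$ \emph{Suppose that no strict partition with core $\kappa^{v\to v'}$ and weight less than $w$ contains $\lambda$ or is contained in $\lambda$, as ordinary diagrams. Then $I(v,v')\subseteq U(\lambda)$.}
\smallskip

Indeed, by downward induction on $k$, the images of the operators in (F2) span $I(v,v')$. By (F3), these images are spanned by vectors obtained from projective vectors with core $\kappa^{v\to v'}$ by a monomial in the $F_\rho$ or a monomial in the $E_\rho$. Such vectors are projective and do not involve $\lambda$. By positivity, neither do their indecomposable summands. This proves $(*)$.

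For a strict partition $\mu$ and $s>0$, let $N_\mu(s)$ be the number of parts of $\mu$ exceeding $ps$, minus the same number for $\kappa$. Containment of diagrams implies the corresponding inequality between these functions. Adding a box with center $b$ to the quotient adds to $N_\mu$ a nonnegative function of integral $1$, supported within distance $\frac12$ of $|b|$. If $|b|\geq\frac12$, this function is the indicator of that interval.

The vector $u$ has a constituent $\lambda$ lying entirely on runner $a$, and a constituent $\tau$ lying entirely on runner $|m|$. All centers of $\lambda$ exceed $z_t$. So $N_\lambda$ is the indicator of an interval of length $w$ that starts strictly above $z_t-\frac12$. All centers of $\tau$ have absolute value less than $z_t$. So $N_\tau$ has integral $w$, and its support ends strictly below $z_t+\frac12$.

Let $\mu$ have core $\kappa'=\kappa^{m\to t}$ and weight $w'<w$. The function $N_{\kappa'}$ is positive just above $z_t-\frac12$, where $N_\lambda$ vanishes. Hence $\mu\not\subseteq\lambda$. Above $z_t+\frac12$ the function $N_{\kappa'}$ vanishes, so there $N_\mu$ has integral at most $w'$, whereas $N_\lambda$ has integral greater than $w-1$. Hence $\lambda\not\subseteq\mu$. By $(*)$, $I(m,t)\subseteq U(\lambda)$.

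Now let $\mu$ have core $\kappa'=\kappa^{t\to a}$ and weight $w'<w$. Here $N_{\kappa'}$ is the indicator of $(z_t-\frac12,z_a+\frac12)$, so $\mu\not\subseteq\tau$. The positive part of $N_\tau-N_{\kappa'}$ has integral greater than $w-1$, so $\tau\not\subseteq\mu$. By $(*)$, $I(t,a)\subseteq U(\tau)$.

Modulo the two ideals we have $Y_m=Y_t=Y_a$. Therefore
\[u\in I(m,t)+I(t,a)\subseteq U(\lambda)+U(\tau).\]
Both spaces on the right are spanned by subsets of the basis of indecomposable vectors. If $u$ were proportional to a member of this basis, it would lie in one of them. But both $\lambda$ and $\tau$ are constituents of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recover}]
The types agree by Lemma \ref{bij}. By Proposition \ref{scopes}, we may assume that the core of $B'$ is the one given by Lemma \ref{wall}. Choose $z$ and $z'$ as at the start of this section.

Form a graph on $\{0,\pm1,\dots,\pm\ell\}$ as follows. Join $v\neq0$ to $0$ if $|z_v|<w-\frac12$. Join nonzero $v$ and $v'\neq\pm v$ if $|z_v-z_{v'}|<w-1$. By Proposition \ref{close}, the point $z'$ gives the same graph, and no hyperplane in the parallel class belonging to an edge separates $z$ from $z'$.

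The cuts of $z$ divide $1,\dots,\ell$ into consecutive intervals $C_1,\dots,C_{s+1}$, of which the last may be empty. The components of the graph are the sets $\pm C_j$ for $j\leq s$, and the central component $\{0\}\cup\pm C_{s+1}$.

If $i$ and $i+1$ lie in the same interval, then $z'_i>z'_{i+1}$. Indeed, either they are joined, or both are joined to $0$ and a half-integer lies between $z_i$ and $z_{i+1}$. Likewise $z'_\ell>0$ if $\ell\in C_{s+1}$. So, in decreasing order, the positive coordinates of $z'$ are indexed by sets $\epsilon_jC_j$ ($j\leq s$, $\epsilon_j=\pm1$) in some order, followed by $C_{s+1}$.

Consider a cut of $B'$. By Lemma \ref{wall} and (P), it yields a vector $u=h_w[Y_m-Y_v]$ proportional to an indecomposable vector of $B$. Here $v$ is the lowest member of some $\epsilon_jC_j$ with respect to $z'$, and $m$ lies in the next lower component.

Suppose that these two components are not consecutive for $z$. Choose $t$ in an interval between them. By \eqref{mirror}, we may assume that the runner of $u$ lying in the higher interval has a positive label. Then Lemma \ref{skip} gives a contradiction. So components that are consecutive for $z'$ are consecutive for $z$. Both orders end with the central component, and hence they agree.

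Next suppose that $\epsilon_j=-1$ and $|C_j|\geq2$. Then $v=-a$, where $a$ is the first element of $C_j$, and $u=\pm h_w[Y_a-Y_{-m}]$ by \eqref{mirror}. This contradicts Lemma \ref{skip} with $t=a+1$.

Thus $\epsilon_j=-1$ can occur only for singletons $C_j$. Changing the signs of those coordinates of $z'$ gives the dominant point of $B'$, and affects no edge of the graph. For a parallel class belonging to an edge, $z$ and this point lie between the same hyperplanes. For any other class, both lie beyond all of its hyperplanes, and on the same side because both are dominant. Hence $R(B)=R(B')$.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{main}]
A Morita equivalence over $\oO$ preserves the decomposition matrix, so (a) implies (b).

Assume (b). The largest elementary divisor of the Cartan matrix is the order of a defect group, so the weights agree. Theorem \ref{recover} now gives (c).

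Assume (c). By Theorem \ref{rows}, $R(B)=R(B')$. By Proposition \ref{scopes}, $B$ is Morita equivalent to one of the two blocks with the core and weight of $B'$. By Lemma \ref{bij} that block has the type of $B$, so it is $B'$.
\end{proof}

\subsection{Application}
Theorem \ref{main} reduces the enumeration of Morita classes to a count of regions. We carry this out by the finite field method \cite{Ath}; see \cite{LQ} for product formulas for Scopes arrangements.

\begin{corollary}
For $p\geq5$ and $w\geq7$, the spin blocks of weight $w$ of the groups $\tilde S_n$ and $\tilde A_n$, over all $n$, form exactly
\[2\binom{\lfloor pw/2\rfloor}{(p-1)/2}\]
Morita equivalence classes over $\oO$.
\end{corollary}

\begin{proof}
Every dominant region contains a core, and every core carries one block of each type. So the number of classes is twice the number of dominant regions.

Let $q$ be a large prime. Represent each coordinate in $\mathbb F_q$, up to sign, by an integer between $0$ and $(q-1)/2$. A point avoids \eqref{arr} exactly when these integers avoid the first $\lfloor w/2\rfloor$ and the last $w$ values, and differ pairwise by at least $w$. The characteristic polynomial is therefore
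\[2^\ell\,\ell!\,\binom{(q+1)/2-w-\lfloor w/2\rfloor-(\ell-1)(w-1)}{\ell}.\]
By Zaslavsky's theorem, the number of regions is its absolute value at $q=-1$. Dividing by $|W|=2^\ell\ell!$ leaves $\binom{\ell w+\lfloor w/2\rfloor}{\ell}$ dominant regions, and $\ell w+\lfloor w/2\rfloor=\lfloor pw/2\rfloor$.
\end{proof}

For example, there are $272$ classes for $p=5$ and $w=7$.

\subsection{Questions}
The bound $w\geq7$ is needed only in Lemma \ref{round}; the other arguments work for $w\geq5$. The assumption $p\geq5$ supplies the second nonzero runner used in Sections \ref{rigid} and \ref{regions}. Are there any further Morita equivalences for $2\leq w\leq6$, or for $p=3$? Does Theorem \ref{main} remain true over the residue field? A positive answer to the last question would follow if the Cartan matrix determined the region.

\end{document}
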